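\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmAtwo}{Theorem A.2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}[1]{{#1}^{\intercal}}

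\title{Signs of theta constants and the real Schottky problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real Riemann matrix in the Jacobian locus represents either the Jacobian of a real
Riemann surface or the quadratic twist of such a Jacobian. For every $g\geq3$ and every
real type other than $(g,g,1)$, we separate the two cases by one explicit product of at
most $36$ theta constants: the real period matrices form the closure of the part of the
Jacobian locus where this product is positive (Theorem A). For surfaces with $g+1$ ovals we
obtain a criterion valid at every point: all theta constants must be nonnegative in some
basis (Theorem B). For the remaining real type the signs of the real theta constants do not
suffice, and we give another criterion (Theorem C). The proofs rest on a sign law for all
real theta constants of real Riemann surfaces (Theorem A.1) and on a square root of Klein
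type on Torelli space in every genus (Theorem A.2).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem in terms of real Riemann surfaces}

Let $\HH_g$ be the Siegel upper-half space. Denote by $\JJ_g\subset\HH_g$ the set of period
matrices of compact Riemann surfaces of genus $g$, with respect to all canonical bases
$\BB=(a,b)=(a_1,\dots,a_g,b_1,\dots,b_g)$ of their homology. To describe $\JJ_g$ is the
classical Schottky problem. Solutions were given by Shiota \cite{Sh} and Krichever
\cite{Kr}, and we regard $\JJ_g$ as known.

A \emph{real Riemann surface} is a compact Riemann surface $\Gamma$ with an
anti-holomorphic involution $\sigma$. Up to real homeomorphism it is determined by its
\emph{topological type} $(g,k,\delta)$. Here $k$ counts the ovals, and $\delta$ is $1$ or
$0$ according to whether or not they separate $\Gamma$. The surface is \emph{maximal}, or
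an M-curve, if $k=g+1$.

We use the conventions of \cite{G}. A \emph{real type} is a triple
$(g,\lambda,\varepsilon)$ with $0\le\lambda\le g$, such that either $\varepsilon=1$ and
$\lambda$ is even, or $\varepsilon=0$ and $\lambda\geq1$. Its standard $g\times g$ matrix is
\begin{equation}
 M=\begin{bmatrix}0&\mathrm{Id}_{\lambda/2}\\ \mathrm{Id}_{\lambda/2}&0\end{bmatrix}
 \oplus 0_{g-\lambda}\quad(\varepsilon=1),\qquad\qquad
 M=\mathrm{Id}_\lambda\oplus0_{g-\lambda}\quad(\varepsilon=0).
\end{equation}
Every real Riemann surface has a \emph{real basis}, meaning a canonical basis with
\begin{equation}\label{plus}
 \sigma_\star a=a,\qquad \sigma_\star b=Ma-b .
\end{equation}
The real type occurring here is given by (see \cite{SS})
\begin{equation}\label{types}
 (\lambda,\varepsilon)=(g+1-k,\delta)\ \text{ if }k>0,\qquad
 (\lambda,\varepsilon)=(2\lfloor g/2\rfloor,1)\ \text{ if }k=0.
\end{equation}
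The period matrix in a real basis is called a \emph{real period matrix}. It belongs to
\begin{equation}
 \JJ_M=\JJ_g\cap\HH_M,\qquad\text{where}\quad
 \HH_M=\{\tau\in\HH_g\mid 2\operatorname{Re}\tau=M\}.
\end{equation}
We write $\JJ_M^+\subset\JJ_M$ for the set of real period matrices. For $g\geq3$ this
inclusion is strict.

\begin{problem}[Real Schottky problem]
For every real type with $g\geq3$, describe the subset $\JJ_M^+$ of $\JJ_M$ by explicit
conditions on the matrix $\tau$.
\end{problem}

\subsection{The problem in terms of real Jacobians}\label{sub:jac}

Assume $g\geq3$. Let $\TT_g$ be the Teichm\"uller space and $\II_g$ the Torelli group. The
Torelli space $\Tor_g=\TT_g/\II_g$ is a connected complex manifold, whose points are the
isomorphism classes of pairs $x=(\Gamma,\BB)$. Put $-x=(\Gamma,-\BB)$. The period map
\begin{equation}\label{period}
 \Tor_g\longrightarrow\JJ_g,\qquad x\longmapsto\tau(x)
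\end{equation}
is proper. By the precise form of Torelli's theorem \cite{Se}, its fibres are the sets
$\{x,-x\}$, and $x=-x$ holds exactly when $\Gamma$ is hyperelliptic.

The matrix $M$ defines an anti-holomorphic involution of $\Tor_g$, commuting with
$x\mapsto-x$:
\begin{equation}\label{defc}
 c(\Gamma,a,b)=(\overline\Gamma,\,a,\,Ma-b),\qquad\qquad
 \tau(cx)=M-\overline{\tau(x)} .
\end{equation}
Hence $\tau(x)\in\JJ_M$ if and only if $cx=\pm x$. The equality $cx=x$ says that $\Gamma$
has an anti-holomorphic automorphism $\sigma$ satisfying \eqref{plus}. The equality
$cx=-x$ says that it has one satisfying
\begin{equation}\label{minus}
 \sigma_\star a=-a,\qquad \sigma_\star b=b-Ma .
\end{equation}
In both cases $\sigma^2$ is the identity, because it acts trivially on homology. Let
$\JJ_M^-$ be the set of period matrices arising in the second case. Then
\begin{equation}\label{union}
 \JJ_M=\JJ_M^+\cup\JJ_M^-,
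\end{equation}
and $\JJ_M^+\cap\JJ_M^-$ consists of the hyperelliptic period matrices in $\JJ_M$.

For $\tau\in\HH_M$, complex conjugation makes $\C^g/(\Z^g+\tau\Z^g)$ a real principally
polarized abelian variety. This variety is a real Jacobian when $\tau\in\JJ_M^+$, and the
quadratic twist of a real Jacobian when $\tau\in\JJ_M^-$. So the Problem asks for Serre's
obstruction \cite{Se} over $\R$.

\subsection{Results and methods}

The study of real period matrices goes back to Klein and to Comessatti \cite{Co}, who
treated genus two. Silhol \cite{Si} studied the Problem for maximal surfaces of genus
three. In genus three a formula of Klein exhibits the product of the $36$ even theta
constants as a square. Following a suggestion of Serre, Lachaud, Ritzenthaler and Zykin
\cite{LRZ} showed that this product distinguishes Jacobians from their twists. They also
showed that the method fails for the product of all even theta constants when $g>3$.

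In arbitrary genus, reality conditions for theta functions were investigated by Fay
\cite{Fa} and by Dubrovin and Natanzon \cite{DN}. Our starting point is the theorem of
Giavedoni \cite{G} that the sign of a theta constant separates the two topological types
which share the real type $(g,2\lfloor g/2\rfloor,1)$. There the matrix is assumed from
the outset to lie in $\JJ_M^+$. We know of no earlier description of $\JJ_M^+$ by
inequalities for $g>3$.

For $\mu=(\alpha,\beta)\in\Z^g\times\Z^g$ put
\begin{equation}\label{theta}
 \Theta[\mu](z;\tau)=\sum_{n\in\Z^g+\alpha/2}
 \exp\bigl(\pi i\,\tp n\tau n+\pi i\,n\cdot(2z+\beta)\bigr),\qquad
 \Theta[\mu](\tau)=\Theta[\mu](0;\tau).
\end{equation}
Unless stated otherwise, characteristics have entries in $\{0,1\}$. This choice of
representatives matters for signs. An even characteristic is called \emph{real} if
$M\alpha\equiv\diag M \pmod 2$. For such a characteristic we set
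\begin{equation}\label{vartheta}
 \vartheta[\mu](\tau)=\exp\Bigl(-\frac{\pi i}{8}\,\tp\alpha M\alpha
 +\pi i\sum_{j<k}M_{jk}\beta_j\beta_k\Bigr)\,\Theta[\mu](\tau).
\end{equation}
These \emph{real theta constants} take real values on $\HH_M$ (Lemma \ref{lem:conj}).

Suppose that the real type is not $(g,g,1)$. Let $I=\{1,\lambda/2+1,g\}$ if
$\varepsilon=1$ and $\lambda>0$, and let $I=\{1,2,3\}$ otherwise. Define
\begin{equation}\label{chi}
 S_M=\{\mu\text{ even}\mid(\alpha_j,\beta_j)=(M_{jj},0)\text{ for all }j\notin I\},
 \qquad
 \chi=\prod_{\mu\in S_M,\ \mu\text{ real}}\vartheta[\mu].
\end{equation}
Whatever the genus, $\chi$ has $36$, $16$, $12$, $8$ or $4$ factors. For example, if
$\varepsilon=0$ and $\lambda\geq3$, then with $\alpha=\diag M$ one has
\[
 \chi=(-i)^\lambda\,\Theta[\alpha,0]\,\Theta[\alpha,e_1+e_2]\,
 \Theta[\alpha,e_1+e_3]\,\Theta[\alpha,e_2+e_3].
\]

\begin{thmA}[See Theorem \ref{thm:main}]
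Let $g\geq3$ and let the real type be different from $(g,g,1)$. A matrix $\tau\in\JJ_M$ is
a real period matrix if $\chi(\tau)>0$, and it is not one if $\chi(\tau)<0$. The set of all
real period matrices is the closure in $\JJ_M$ of
\[
 \{\tau\in\JJ_M\mid\chi(\tau)>0\}.
\]
\end{thmA}

The test applies to $\tau$ as it is given, with no preliminary change of basis. Its proof
has two ingredients. The first holds for every topological type.

\begin{thmAone}[See Theorem \ref{thm:sign}]
Let $g\geq3$. On real Riemann surfaces with a real basis, the sign of a nonzero real theta
constant depends only on the topology of the surface, the involution and the basis. Every
real Riemann surface with real points has a real basis in which $\vartheta[\mu]\geq0$ for
all real $\mu$.
\end{thmAone}

The reason is that theta constants are squares on $\TT_g$, as Tsuyumine \cite{Ts} proved.
The individual signs, however, change with the real basis. The second ingredient shows
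that these changes cancel in $\chi$.

\begin{thmAtwo}[See Theorem \ref{thm:klein}]
Let $g\geq3$. Let $X$ be the product of the $36$ even theta constants whose characteristics
agree, outside three fixed indices, with a fixed even characteristic of genus $g-3$. There
is a holomorphic function $Y\not\equiv0$ on $\Tor_g$ such that
\[
 Y(x)^2=X(\tau(x)),\qquad Y(-x)=-Y(x).
\]
\end{thmAtwo}

Thus, away from the zeros of $X$, Torelli space is the double cover $y^2=X(\tau)$ of
$\JJ_g$. For $g=3$ this is the consequence of Klein's formula used in \cite{LRZ}. We prove
it by showing that $\II_g$ multiplies the square root of $\Theta[\mu]$ by a sign which is a
cubic function of $\mu$. The same cubic behaviour occurs in Johnson's description
\cite{J2} of the Birman--Craggs homomorphisms; for the link between Rochlin invariants and
theta functions see \cite{LMW}.

At a zero of $\chi$, Theorem A decides the question only through nearby points of $\JJ_M$.
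For maximal surfaces, that is for $M=0$, we remove this restriction.

\begin{thmB}[See Theorem \ref{thm:max}]
Let $g\geq3$ and $iT\in\JJ_g$, with $T$ real. Then $iT$ is a real period matrix of a
maximal real Riemann surface if and only if there is $A\in\GL(g,\Z)$ such that
\[
 \Theta[\alpha,\beta](iAT\tp A)\geq0\qquad\text{for all }\alpha,\beta\in\{0,1\}^g .
\]
\end{thmB}

The condition depends only on $A$ modulo $4$, so it is a finite one. For the proof we show
that if a Jacobian and its twist both satisfy it, then a large set of theta constants must
vanish. An argument in an exterior algebra then forces the surface to be hyperelliptic.

The real type $(g,g,1)$ is the critical case of \cite{G} in even genus. It is a true
exception: the signs of the real theta constants do not separate $\JJ^+_M$ from its
complement in $\JJ_M$ (Proposition \ref{prop:no}). The following substitute is deduced
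from the theorem of \cite{G}.

\begin{thmC}[See Theorem \ref{thm:crit}]
Let the real type be $(g,g,1)$ with $g\geq4$. Let $\tau\in\JJ_M$ have no vanishing even
theta constant. Then $\tau$ is a real period matrix if and only if the following two
statements are both true or both false:
\begin{enumerate}
\item $\Theta[0,e_1+e_{g/2+1}](\tau)<0$;
\item the quartic system \eqref{quartics} has a nonzero real solution.
\end{enumerate}
The set $\JJ_M^+$ is the closure in $\JJ_M$ of the matrices so obtained.
\end{thmC}

\section{Theta constants near reducible surfaces}

We start with three transformation rules. For $T$ real and positive definite,
$A\in\GL(g,\Z)$ and $\alpha,\beta,m,n\in\Z^g$, one has
\begin{align}
 \Theta[\alpha+2m,\beta+2n]&=(-1)^{\alpha\cdot n}\,\Theta[\alpha,\beta],\label{shift}\\
 \Theta[\alpha,\beta](iAT\tp A)&=\Theta[\tp A\alpha,A^{-1}\beta](iT),\label{gl}\\
 \Theta[\alpha,\beta](iT^{-1})&=(\det T)^{1/2}\,i^{\alpha\cdot\beta}\,
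 \Theta[\beta,\alpha](iT).\label{poisson}
\end{align}
The first two are immediate from \eqref{theta}, and the third is Poisson summation.

For $\mu=(\alpha,\beta)$ let $\mu^*=(\alpha,\beta^*)$, where
$\beta^*\equiv\beta+M\alpha+\diag M\pmod 2$. This involution preserves parity. Its even
fixed points are the real characteristics.

\begin{lemma}\label{lem:conj}
For every even $\mu$ there is a root of unity $\zeta_\mu$ such that
\[
 \overline{\Theta[\mu](M-\bar\tau)}=\zeta_\mu\,\Theta[\mu^*](\tau),\qquad\tau\in\HH_g .
\]
If $\mu$ is real, then $\overline{\vartheta[\mu](M-\bar\tau)}=\vartheta[\mu](\tau)$.
\end{lemma}

\begin{proof}
The left-hand side of the first formula is
$\sum_n\exp\pi i(\tp n\tau n-\tp nMn-n\cdot\beta)$. For $n=m+\alpha/2$ with $m\in\Z^g$ one has
\[
 \tp nMn\equiv m\cdot(\diag M+M\alpha)+\tp\alpha M\alpha/4\pmod 2 .
\]
This gives the formula, with
$\zeta_\mu=\exp\bigl(-\pi i\,\tp\alpha M\alpha/4-\pi i\,\alpha\cdot(\beta+\beta^*)/2\bigr)$.
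For real $\mu$ this equals $\exp(-\pi i\,\tp\alpha M\alpha/4)$, and the second formula
follows.
\end{proof}

We now recall the plumbing construction. Let $\Gamma_0$ be a Riemann surface with local
coordinates $u_1,\dots,u_r$ centred at distinct points. Let $\Gamma_1,\dots,\Gamma_r$ be
Riemann surfaces with local coordinates $z_1,\dots,z_r$. For small $t\neq0$, remove small
discs and glue by $u_jz_j=t$. Canonical bases of the pieces combine to a canonical basis of
the new surface. Its period matrix $\tau(t)$ extends holomorphically to $t=0$. So do its
normalized differentials $\omega_k$, on compact sets away from the attaching points. At
$t=0$ they reduce to those of the pieces, and $\tau(0)$ is block diagonal
\cite[Ch.~III]{Fa}, \cite{Ya}. The same holds with holomorphic dependence on further
parameters.

If the pieces, the coordinates and $t$ are real, then the new surface is real and has real
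points. Real bases of the pieces combine to a basis satisfying \eqref{plus} for the direct
sum of their matrices.

We need two expansions, which go back to Poincar\'e and Fay. We include the computation
because their signs matter. By \emph{attaching a torus} we mean taking
$\Gamma_j=\C/(\Z+\tau_j\Z)$ with its flat coordinate $z_j$. With $q=e^{2\pi i\tau}$,
Jacobi's formulas in genus one read
\begin{equation}\label{jacobi}
\begin{split}
 D(\tau):=\sum_{n\in\Z+1/2}n\,e^{\pi i\tau n^2+\pi in}
 &=i\,e^{\pi i\tau/4}\prod_{n\geq1}(1-q^n)^3,\\
 \Theta[1,0](\tau)&=2e^{\pi i\tau/4}\prod_{n\geq1}(1-q^n)(1+q^n)^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:plumb}
\begin{enumerate}
\item Attach one torus to a surface $\Gamma_0$ of genus $g-1$, at a point $p$ with
coordinate $u$. For an odd characteristic $\nu$ of genus $g-1$, consider the differential
$\omega_\nu=\sum_k\partial_k\Theta[\nu](0)\,\omega_k$ on $\Gamma_0$. Then
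\[
 \Theta[\nu\oplus(1,1)](\tau(t))=-2\pi i\,D(\tau_1)\,\frac{\omega_\nu}{du}(p)\,t+O(t^2).
\]
\item Attach $g$ tori to $\PP^1$, with $u_j=x-x_j$. Let $\mu$ be even, and let
$O=\{j\mid\alpha_j=\beta_j=1\}$ have $2m$ elements. Then
\[
 \Theta[\mu](\tau(t))=(-4\pi^2t^2)^m\,H_O\prod_{j\in O}D(\tau_j)
 \prod_{j\notin O}\Theta[\alpha_j,\beta_j](\tau_j)+O(t^{2m+1}).
\]
Here $H_O$ is the sum, over all partitions of $O$ into pairs $\{j,k\}$, of the products
$\prod(x_j-x_k)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a holomorphic differential whose $a$-period on the $j$-th torus is zero.
Apply Cauchy's theorem to $z_j\omega$ on a period parallelogram with a disc removed. The
$b$-period of $\omega$ on that torus is found to be
\begin{equation}\label{bper}
 \oint_{|z_j|=\rho}z_j\,\omega=-t\oint_{|u_j|=\rho}\frac{\omega}{u_j},
\end{equation}
where $\rho$ is a small fixed radius.

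In case (1) this gives $\tau_{kg}=-2\pi i\,t\,(\omega_k/du)(p)+O(t^2)$ for $k<g$. The theta
constant in question vanishes when all these $\tau_{kg}$ vanish. By \eqref{theta}, its
derivative with respect to $\tau_{kg}$ at $\tau(0)$ is $D(\tau_1)\,\partial_k\Theta[\nu](0)$.
This proves (1).

In case (2) one has $\omega_k=(\delta_{jk}+O(t))\,dz_j$ on $|z_j|=\rho$. On the sphere,
$\omega_k$ is the sum of the principal parts of its Laurent series around the points $x_j$.
These come from the terms $z_j^n\,dz_j$ with $n\geq0$, through $z_j=t/(x-x_j)$. Hence
$\omega_k=d\bigl(t/(x-x_k)\bigr)+O(t^2)$ on compact subsets of the punctured sphere. By
\eqref{bper},
\[
 \tau_{jk}=\frac{2\pi i\,t^2}{(x_j-x_k)^2}+O(t^3),\qquad j\neq k.
\]
Now expand the factor $\exp(2\pi i\sum_{j<k}\tau_{jk}n_jn_k)$ in \eqref{theta}. A monomial
in the $n_j$ can contribute only if the exponent of $n_j$ is odd precisely for $j\in O$.
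The terms of lowest order therefore correspond to the partitions of $O$ into pairs, and
their sum is the stated expression.
\end{proof}

We shall use the following result of \cite[Propositions 5.2 and 5.3]{G}.

\begin{theorem}[Giavedoni]\label{thm:G}
Let $\tau$ be a real period matrix of real type $(g,g,1)$, with $g\geq2$. If the surface
has real points, then $(-1)^{\tp\beta M\beta/2}\,\Theta[0,\beta](\tau)>0$ for all $\beta$.
If it has none, then $\Theta[0,\beta](\tau)\geq0$ for all $\beta$.
\end{theorem}

\begin{proposition}\label{prop:model}
For every real type there is a real Riemann surface with real points, and a real basis of
it, such that $\vartheta[\mu]>0$ for all real $\mu$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is diagonal. In Lemma \ref{lem:plumb}(2) take $t$ and the $x_j$
real, and $\tau_j=M_{jj}/2+i$. Conjugation of $x$ and of the $z_j$ is a real structure, and
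the basis is real. If $\mu$ is real, then $\alpha_j=1$ whenever $M_{jj}=1$. Since
$e^{2\pi i\tau_j}$ is real, \eqref{jacobi} shows that
\[
 -i\,e^{-\pi iM_{jj}/8}D(\tau_j)>0,\qquad e^{-\pi iM_{jj}/8}\,\Theta[1,0](\tau_j)>0 .
\]
Also $\Theta[0,0](i)$, $\Theta[0,1](i)$ and $H_O$ are positive. The factor $i^{2m}$ coming
from the $D(\tau_j)$ cancels $(-1)^m$. So $\vartheta[\mu]$ equals a positive multiple of
$t^{2m}$, up to higher order, and it is positive for small $t\neq0$.

Suppose now that $\varepsilon=1$ and $\lambda>0$. Take the surface just constructed for the
zero matrix of size $g-\lambda$, or $\PP^1$ if $g=\lambda$. Attach to it, at real points,
$\lambda/2$ surfaces of topological type $(2,1,1)$ with real bases. After renumbering, the
combined basis is real. A real characteristic has $\alpha=0$ on each block of genus two,
so it is even and real on every block. As the new gluing parameter tends to zero,
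$\vartheta[\mu]$ tends to the product of the real theta constants of the blocks. These are
positive, by the first part and by Theorem \ref{thm:G} in genus two.
\end{proof}

For $M=0$ all even characteristics are real. In particular, no even theta constant vanishes
identically on $\TT_g$.

\section{Square roots of theta constants}

From now on $g\geq3$. The following lemma is due to Tsuyumine \cite{Ts}. We recall a proof
based on Mumford's construction \cite{Mu1}; compare \cite{SB}.

\begin{lemma}\label{lem:root}
For every even $\mu$ there is a holomorphic function $P_\mu$ on $\TT_g$ with
$P_\mu(x)^2=\Theta[\mu](\tau(x))$.
\end{lemma}

\begin{proof}
Since $\TT_g$ is simply connected, it suffices to find square roots locally. Let $\pi$ be
the universal curve over a small ball, and let $\kappa$ be the theta characteristic
corresponding to $\mu$. Let $E$ be a sum of $N$ disjoint sections, with $N$ large and even.
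The bundle $V=\pi_*(\kappa(E)/\kappa(-E))$ has rank $2N$ and carries the nondegenerate
quadratic form $\sum\operatorname{Res}s^2$. The subbundles $W_1=\pi_*\kappa(E)$ and
$W_2=\pi_*(\kappa/\kappa(-E))$ are maximal isotropic, and their fibres meet in
$H^0(\kappa)$. By the determinantal description of the theta divisor, $\Theta[\mu]$ is a
unit times $\det(W_1\to V/W_2)$.

As $N$ and $h^0(\kappa)$ are even, $W_1$ and $W_2$ belong to the same family of maximal
isotropic subspaces. Locally there is thus a maximal isotropic subbundle $W_3$ transversal
to both. Then $W_1$ is the graph of a skew-symmetric map $W_2\to W_3\cong W_2^*$, and the
determinant above is a unit times the square of its Pfaffian.
\end{proof}

We record a standard consequence of Riemann's bilinear relations.
\begin{quote}
(W) Let $h$ be a meromorphic function with divisor $2E$, and let $(\tau\alpha+\beta)/2$ be
the image of $E$ in the Jacobian. Then the winding numbers of $h$ along $a_k$ and $b_k$ are
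congruent modulo $2$ to $\alpha_k$ and $\beta_k$ respectively.
\end{quote}

An element $\varphi\in\II_g$ does not change period matrices. Hence
\[
 P_\mu(\varphi x)=(-1)^{s_\varphi(\mu)}P_\mu(x)
\]
for some function $s_\varphi$ on the even characteristics, with values in $\F_2$.

\begin{proposition}\label{prop:cubic}
For every $\varphi\in\II_g$, the function $s_\varphi$ is the restriction of a polynomial of
degree at most three on $\F_2^{2g}$.
\end{proposition}

\begin{proof}
The map $\varphi\mapsto s_\varphi$ is a homomorphism. A mapping class $\psi$ acts on
characteristics by an affine bijection. The theta transformation formula gives
$P_{\psi\mu}(\psi x)=u(\tau(x))P_\mu(x)$, where $u$ is a nowhere vanishing holomorphic
function on $\HH_g$. It follows that $s_{\psi\varphi\psi^{-1}}(\psi\mu)=s_\varphi(\mu)$. So
the elements with the required property form a normal subgroup of the mapping class group.
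By Johnson's theorem \cite{J1}, $\II_g$ is generated by the conjugates of one bounding pair
map of genus one. It suffices to treat such a map.

Let $\Gamma_0$ be a general surface of genus $g-1$, so that its even theta constants and
its differentials $\omega_\nu$, for $\nu$ odd, are all nonzero. Choose a nonseparating
simple closed analytic curve $\gamma$ avoiding the zeros of the $\omega_\nu$. On an annulus
around $\gamma$ choose a holomorphic coordinate $w$, defined modulo $1$ and real on
$\gamma$. For $s\in[0,1]$ attach a fixed torus at $w=s$, using $u=w-s$ and a fixed small
$t$. This gives a loop in $\Tor_g$. Its monodromy $\varphi$ drags the handle once around
$\gamma$. So $\varphi$ is the product of opposite Dehn twists about the two boundary curves
of the annulus, which is a bounding pair map of genus one.

The number $s_\varphi(\mu)$ is the parity of the winding number of $\Theta[\mu]$ along the
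loop. Write $\mu=\nu\oplus(\alpha_g,\beta_g)$. If $\alpha_g\beta_g=0$, then $\Theta[\mu]$
stays close to a nonzero constant, and $s_\varphi(\mu)=0$. Otherwise $\nu$ is odd. By Lemma
\ref{lem:plumb}(1), $s_\varphi(\mu)$ is then the parity of the winding number of
$\omega_\nu/dw$ along $\gamma$. For odd $\nu,\nu'$, the divisor of
$\omega_\nu/\omega_{\nu'}$ is twice a divisor representing the half-period $\nu-\nu'$. By
(W), the parity is therefore an affine function $\ell(\nu)$. In all cases
\[
 s_\varphi(\mu)=\alpha_g\beta_g\,\ell(\nu).\qedhere
\]
\end{proof}

\begin{theorem}[See Theorem A.2]\label{thm:klein}
Fix a set $I$ of three indices and an even characteristic $\nu$ on the other $g-3$ indices.
Let $S$ be the set of even characteristics that agree with $\nu$ outside $I$, and put
$X=\prod_{\mu\in S}\Theta[\mu]$. Then $Y=\prod_{\mu\in S}P_\mu$ is a nonzero holomorphic
function on $\Tor_g$, and
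\[
 Y(x)^2=X(\tau(x)),\qquad Y(-x)=-Y(x).
\]
\end{theorem}

\begin{proof}
The characteristics that agree with $\nu$ outside $I$ form an affine space $L$ of dimension
six over $\F_2$. A polynomial of degree at most five has sum zero over $L$. So for every
polynomial $s$ of degree at most three,
\[
 \sum_{\mu\in S}s(\mu)=\sum_{\mu\in L}(1+\alpha\cdot\beta)\,s(\mu)=0 .
\]
By Proposition \ref{prop:cubic}, $Y$ is invariant under $\II_g$, and so it descends to
$\Tor_g$.

Since $\Tor_g$ is connected, $Y(-x)=\pm Y(x)$ with a constant sign. Suppose that the sign
is $+$. Let $c$ be the involution \eqref{defc} for $M=0$. By Lemma \ref{lem:conj}, the
holomorphic functions $\overline{Y(cx)}$ and $Y(x)$ have the same square, so they agree up
to a constant sign. Proposition \ref{prop:model} gives a fixed point of $c$ with period
matrix $iT$ at which all even theta constants are positive. There $Y$ is real and nonzero,
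and hence $\overline{Y(cx)}=Y(x)$ everywhere. It follows that $Y(x)$ is real whenever
$cx=\pm x$. In other words, $X\geq0$ at every purely imaginary point of $\JJ_g$.

But $iT^{-1}=-(iT)^{-1}$ is such a point. By \eqref{poisson}, $X(iT^{-1})$ has the sign of
$\prod_{\mu\in S}i^{\alpha\cdot\beta}$. The indices outside $I$ contribute $1$ to this
product, because $|S|=36$. The sum $\sum_{j\in I}\alpha_j\beta_j$ equals $2$ for nine
elements of $S$ and $0$ for the others. Thus $X(iT^{-1})<0$, a contradiction.
\end{proof}

\section{The sign law and the proof of Theorem A}

\begin{theorem}[See Theorem A.1]\label{thm:sign}
\begin{enumerate}
\item Let $f:(\Gamma,\sigma)\to(\Gamma',\sigma')$ be an orientation preserving real
homeomorphism. Let $\BB$ be a real basis of $\Gamma$, and let $\tau,\tau'$ be the period
matrices in the bases $\BB$ and $f_\star\BB$. Then
$\vartheta[\mu](\tau)\,\vartheta[\mu](\tau')\geq0$ for every real $\mu$.
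\item Every real Riemann surface with real points has a real basis in which
$\vartheta[\mu]\geq0$ for all real $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $(\Gamma,\BB)$ as reference surface for $\TT_g$. The map
$\tilde c(\Sigma,h)=(\overline\Sigma,h\circ\sigma)$ is an anti-holomorphic involution of
$\TT_g$ lying over $c$. It fixes the points $(\Gamma,\mathrm{id})$ and $(\Gamma',f)$. Let
$P$ be a holomorphic square root of $\vartheta[\mu]$ on $\TT_g$. By Lemma \ref{lem:conj},
$\overline{P(\tilde cx)}=\pm P(x)$ with a constant sign. On the fixed set of $\tilde c$ we
therefore have $\vartheta[\mu]=\pm|P|^2$, with that same sign. This proves (1).

By \eqref{types}, a surface with real points has the same topological type as the surface
of Proposition \ref{prop:model} for its real type. So there is a real homeomorphism between
the two. After composing with $\sigma$ if necessary, it preserves orientation. Transport
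the basis by this homeomorphism and apply (1).
\end{proof}

The fixed set of an anti-holomorphic involution of a connected complex manifold is a
totally real submanifold of maximal dimension. A holomorphic function which is not
identically zero is therefore nonzero on a dense subset of it. We apply this remark to the
closed sets
\[
 F^\pm=\{x\in\Tor_g\mid cx=\pm x\},
\]
whose images under the period map are $\JJ_M^\pm$.

\begin{theorem}[See Theorem A]\label{thm:main}
Let the real type be different from $(g,g,1)$. Then $\chi\geq0$ on $\JJ_M^+$ and
$\chi\leq0$ on $\JJ_M^-$. Moreover, $\JJ_M^\pm$ is the closure in $\JJ_M$ of
$\{\tau\in\JJ_M\mid\pm\chi(\tau)>0\}$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the functions of Theorem \ref{thm:klein} for $S=S_M$. The matrix $M$ has
no nonzero entry $M_{jk}$ with $j\in I$ and $k\notin I$. For $\mu\in S_M$ it follows that
$(M\alpha+\diag M)_j$ is even for all $j\notin I$. Hence $S_M$ is stable under
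$\mu\mapsto\mu^*$.

Lemma \ref{lem:conj} now has two consequences. First, there is a constant $\zeta$ of
modulus one such that
\[
 X=\zeta\,\chi\,N\quad\text{on }\HH_M,\qquad N=\prod|\Theta[\mu]|^2 ,
\]
where the product contains one $\mu$ from each pair $\mu\neq\mu^*$ in $S_M$. Second,
$\overline{X(M-\bar\tau)}$ is a root of unity times $X(\tau)$. As $\Tor_g$ is connected,
there is a constant $\zeta'$ of modulus one with
\[
 \overline{Y(cx)}=\zeta'\,Y(x),\qquad x\in\Tor_g .
\]
For $x\in F^\pm$, Theorem \ref{thm:klein} turns this into $\zeta'Y(x)=\pm\overline{Y(x)}$.
Multiplying by $Y(x)$ we obtain
\begin{equation}\label{key}
 \zeta\zeta'\,\chi\,N=\pm|Y|^2\qquad\text{on }F^\pm .
\end{equation}

By Proposition \ref{prop:model}, $\chi$ is positive on a nonempty open subset of $F^+$.
This subset contains a point with $Y\neq0$, and so $\zeta\zeta'=1$. Now \eqref{key} shows
that $\pm\chi>0$ on the dense subset $\{Y\neq0\}$ of $F^\pm$. This proves the two
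inequalities. It also shows that $\JJ_M^\pm$ lies in the closure of $\{\pm\chi>0\}$.

Conversely, by \eqref{union} and the inequalities, the subset $\{\pm\chi>0\}$ of $\JJ_M$ is
contained in $\JJ_M^\pm$. The latter set is closed in $\JJ_M$, because \eqref{period} is
proper.
\end{proof}

\section{Maximal real Riemann surfaces}

In this section $M=0$. Let $(\Gamma,\sigma)$ be maximal. Orient its ovals
$O_1,\dots,O_{g+1}$ as the boundary of one half $\Gamma^+$. Call a real basis
\emph{geometric} if each $b_k$ is the class of $\ell_k-\sigma\ell_k$, for an arc $\ell_k$
with one end on $O_{g+1}$ and the other on $O_k$. The basis in Proposition
\ref{prop:model} is geometric: $O_k$ is the oval $\operatorname{Im}z_k=1/2$, and $O_{g+1}$
is the oval passing through the necks. The proof of Theorem \ref{thm:sign} therefore gives
every maximal surface a geometric basis in which all theta constants are nonnegative. We
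first show that some of them cannot vanish.

\begin{lemma}\label{lem:nonzero}
In a geometric basis, $\Theta[\alpha,\beta]\neq0$ for every even characteristic with
$\beta\in\{e_1,\dots,e_g,\,e_1+\dots+e_g\}$.
\end{lemma}

\begin{proof}
Choose points $p_k\in O_k$, and evaluate real holomorphic differentials on positive tangent
vectors at these points. Such a differential has an even number of zeros on each oval. If
it vanishes at $g$ of the points $p_k$, it has $2g$ zeros and hence is zero. So all maximal
minors of the $g\times(g+1)$ matrix $(\omega_j(p_k))$ are nonzero, and their signs do not
depend on the points. By integration, they have the signs of the corresponding minors of
$(\oint_{O_k}\omega_j)$. The columns of this last matrix add up to zero. By Cramer's rule
there are numbers $c_k>0$ such that
\begin{equation}\label{relation}
 \sum_{k=1}^{g+1}c_k\,\omega(p_k)=0\qquad\text{for every holomorphic differential }\omega .
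\end{equation}

Let $\mu=(\alpha,\beta)$ be any characteristic. The zero divisor of $\Theta[\mu](z;iT)$ is
invariant under conjugation, so the corresponding theta characteristic is
$\sigma$-invariant. As $\Gamma$ has real points, it is represented by a $\sigma$-invariant
divisor $E_\mu$. Then $2E_\mu$ is the divisor of a real meromorphic differential
$\phi_\mu$. Off the support of $E_\mu$, this differential has a constant sign $s_k(\mu)$ on
$O_k$. For every nonzero real $u\in L(E_\mu)$, the differential $u^2\phi_\mu$ is
holomorphic and has the same signs away from its zeros.

We claim that
\begin{equation}\label{signs}
 s_k(\mu)\,s_{g+1}(\mu)=(-1)^{\beta_k},\qquad k=1,\dots,g.
\end{equation}
The variation of the argument of the real function $\phi_\mu/\phi_{\mu'}$ along $b_k$ is
twice its variation along $\ell_k$. So its winding number along $b_k$ is even exactly when
it has the same sign on $O_k$ and on $O_{g+1}$. By (W), \eqref{signs} thus holds with
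$\beta$ replaced by $\beta+\beta^0$, for some fixed $\beta^0$. If $\beta=\beta^0$, all the
signs $s_k(\mu)$ agree, and Stokes' theorem on $\Gamma^+$ forces $L(E_\mu)=0$. Therefore
$(\alpha,\beta^0)$ is even for every $\alpha$. This gives $\beta^0=0$ and proves the claim.

For $\beta$ as in the statement, all signs but one, say $s_j$, agree. Suppose that
$\Theta[\mu]=0$. Since $\mu$ is even, $\dim L(E_\mu)\geq2$. Take the points $p_k$ off the
support of $E_\mu$, and choose a nonzero real $u\in L(E_\mu)$ with $u(p_j)=0$. For
$\omega=u^2\phi_\mu$, the remaining terms in \eqref{relation} are all nonnegative or all
nonpositive. So $\omega$ vanishes at every $p_k$, which is impossible.
\end{proof}

It is convenient to label characteristics by sets of ovals. Let
$F,J\subset\{1,\dots,g+1\}$, with $|F|$ even. Write $[\,\cdot\,]$ for the indicator of a
condition, and put $\Theta_{F,J}=\Theta[\alpha,\beta]$, where
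\[
 \alpha_k=[k\in F],\qquad\beta_k\equiv[k\in J]+[g+1\in J]\pmod2 .
\]
Let $r_F(k)$ be the number of elements of $F$ smaller than $k$, and define
\begin{equation}\label{charge}
 d(F,J)=\sum_{k\in F}(-1)^{r_F(k)+[k\in J]}=-2\sum_{k\in F\cap J}(-1)^{r_F(k)} .
\end{equation}
Replacing $J$ by its complement preserves $\Theta_{F,J}$ and changes the sign of $d$. The
characteristic is even exactly when $4$ divides $d$.

\begin{proposition}\label{prop:hyp}
Let $\tau\in\JJ_g$ be purely imaginary. Suppose that $\Theta_{F,J}(\tau)=0$ whenever
$d(F,J)\equiv4\pmod 8$. Then $\tau$ is the period matrix of a hyperelliptic surface.
\end{proposition}

The proof treats the theta constants of second order as a spinor; for the relation between
spinors and hyperelliptic curves see \cite{vG}. The step with the logarithm is the
fermionic form of a classical characterization of Gaussians, as in \cite{LB}.

\begin{proof}
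For a subset $K$ of even cardinality put $\hat\Theta_K=\Theta_{K,\emptyset}(2\tau)$. Since
$\tau$ is purely imaginary, $\hat\Theta_\emptyset>0$. Riemann's addition formula reads
\begin{equation}\label{addition}
 \Theta_{F,J}^2=\sum_{|K|\text{ even}}(-1)^{|K\cap J|}\,
 \hat\Theta_K\,\hat\Theta_{K\triangle F}.
\end{equation}
Consider the complex exterior algebra with generators $\xi_k,\eta_k$, for
$1\le k\le g+1$. Products over indices are taken in increasing order. Put
$\xi_K=\prod_{k\in K}\xi_k$ and $\psi(\xi)=\sum_K\hat\Theta_K\,\xi_K$. Define
\[
 m_{F,J}=\prod_{k=1}^{g+1}m_k,\qquad
 m_k=\begin{cases}\eta_k+i\epsilon_k\xi_k&\text{if }k\in F,\\
 1+i\epsilon_k\xi_k\eta_k&\text{if }k\notin F,\end{cases}\qquad
 \epsilon_k=(-1)^{r_F(k)+[k\in J]} .
\]
The four possible values of $m_k$ form a basis of the algebra generated by $\xi_k$ and
$\eta_k$. Hence the elements $m_{F,J}$ are linearly independent.

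Expand $m_{F,J}$ and move every $\xi$ to the left. In the term $\xi_K\eta_{K\triangle F}$
this produces the sign $\prod_{k\in K}(-1)^{r_K(k)+r_F(k)}$. Therefore
\[
 m_{F,J}=\sum_K i^{|K|}(-1)^{\binom{|K|}{2}}(-1)^{|K\cap J|}\,\xi_K\,\eta_{K\triangle F},
\]
where $K$ runs over all subsets. For even $|K|$ the first two factors have product $1$. By
\eqref{addition} and the orthogonality of the characters $J\mapsto(-1)^{|K\cap J|}$,
\begin{equation}\label{fierz}
 \sum_{F,J}\Theta_{F,J}^2\,m_{F,J}=2^{g+1}\,\psi(\xi)\,\psi(\eta).
\end{equation}

Let $R_\phi$ be the automorphism given by $\xi_k\mapsto\xi_k\cos\phi+\eta_k\sin\phi$ and
$\eta_k\mapsto\eta_k\cos\phi-\xi_k\sin\phi$. It fixes $\xi_k\eta_k$ and multiplies
$\eta_k\pm i\xi_k$ by $e^{\pm i\phi}$. So it multiplies $m_{F,J}$ by $e^{i\phi\,d(F,J)}$.
By hypothesis, and because odd theta constants vanish, only terms with $d\equiv0\pmod8$
occur in \eqref{fierz}. Thus $\psi(\xi)\psi(\eta)$ is invariant under $R_{\pi/4}$.

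Even elements commute, so $l=\log(\psi/\hat\Theta_\emptyset)$ is well defined, and
\[
 l(\xi)+l(\eta)=l\Bigl(\frac{\xi+\eta}{\sqrt2}\Bigr)+l\Bigl(\frac{\eta-\xi}{\sqrt2}\Bigr).
\]
Setting $\eta=0$, we see that the part of degree $n$ of $l$ satisfies $l_n=2^{1-n/2}l_n$.
Hence $l$ is quadratic. But then $l(\xi)+l(\eta)$, and with it $\psi(\xi)\psi(\eta)$, is
invariant under every $R_\phi$. From \eqref{fierz} we conclude that
\begin{equation}\label{vanish}
 \Theta_{F,J}(\tau)=0\qquad\text{whenever }d(F,J)\neq0 .
\end{equation}

It remains to recognize these equations. For $1\le k\le g$ put
\[
 \mu_{2k-1}=(e_k,\,e_1+\dots+e_{k-1}),\qquad \mu_{2k}=(e_k,\,e_1+\dots+e_k),
\]
and put $\mu_{2g+1}=(0,\,e_1+\dots+e_g)$. For $Z\subset\{1,\dots,2g+1\}$ of even
cardinality let $\mu_Z=\sum_{n\in Z}\mu_n$ modulo $2$. Let $U$ be the set of odd indices.
Mumford's hyperelliptic vanishing conditions \cite[Ch.~IIIa]{Mu2} are
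\begin{equation}\label{mumford}
 \Theta[\mu_Z](\tau)=0\qquad\text{whenever }|Z\triangle U|\neq g+1 .
\end{equation}
By Poor's theorem \cite[Theorem 2.6.1]{Po}, an irreducible $\tau$ satisfying
\eqref{mumford} is a hyperelliptic period matrix. Points of $\JJ_g$ are irreducible.

The characteristic $\mu_Z$ has the label $(F,J)$ defined as follows: $k\in F$ if exactly
one of $2k-1$, $2k$ lies in $Z$, and $k\in J$ if $Z$ has an odd number of elements
$\geq2k$. For $k\in F$ we get $[k\in J]\equiv[2k\in Z]+1+r_F(k)$. So the term of index $k$
in the first sum of \eqref{charge} is $+1$ if $2k\in Z$ and $-1$ if $2k-1\in Z$. Therefore
$d(F,J)=|Z\triangle U|-(g+1)$, and \eqref{vanish} implies \eqref{mumford}.
\end{proof}

\begin{theorem}[See Theorem B]\label{thm:max}
Let $iT\in\JJ_g$, with $T$ real. Then $iT$ is a real period matrix if and only if, for some
$A\in\GL(g,\Z)$, all theta constants are nonnegative at $iAT\tp A$.
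\end{theorem}

\begin{proof}
For $M=0$, the changes of real basis act by $T\mapsto AT\tp A$ with $A\in\GL(g,\Z)$. By
\eqref{types}, the surfaces of this real type are the maximal ones. So necessity follows
from Theorem \ref{thm:sign}(2).

For sufficiency we may assume that all theta constants are nonnegative at $iT$. By
\eqref{union} we may also assume that $iT$ comes from a surface $(\Gamma,\sigma)$
satisfying \eqref{minus}. It is enough to show that $\Gamma$ is hyperelliptic.

The basis $(b,-a)$ is real, with period matrix $iT^{-1}$. So $(\Gamma,\sigma)$ is maximal.
Let $iT_0$ be its period matrix in a geometric basis in which all theta constants are
nonnegative. Then $T^{-1}=BT_0\tp B$ for some $B\in\GL(g,\Z)$. Put
\[
 w_j=\tp Be_j,\quad v_j=e_j\quad(1\le j\le g),\qquad
 w_{g+1}=-\sum_{j\le g}w_j,\qquad v_{g+1}=-\sum_{j\le g}v_j .
\]
For $K\subset\{1,\dots,g+1\}$ write $w_K=\sum_{j\in K}w_j$, and define $v_K$ likewise.

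By \eqref{poisson} and \eqref{gl}, the hypothesis on $T$ says that
\[
 i^{x\cdot y}\,\Theta[x,y](iT_0)\geq0\qquad\text{for }x=\tp B\beta,\quad y=B^{-1}\alpha,
 \quad\alpha,\beta\in\{0,1\}^g .
\]
By \eqref{shift}, the left-hand side depends on $y$ only modulo $2$. So the inequality
holds for every $y\in\{0,1\}^g$. For such $y$ we also have $\Theta[x,y](iT_0)\geq0$. Since
complementary sets $K$ give opposite vectors $w_K$, we obtain
\begin{equation}\label{forced}
 \Theta[w_K,y](iT_0)=0\qquad\text{for all $K$ and $y\in\{0,1\}^g$ with }
 w_K\cdot y\equiv2\pmod4 .
\end{equation}
By Lemma \ref{lem:nonzero}, it follows that $w_K\cdot v_k\not\equiv2\pmod4$ for all $K$ and
$k$.

Consider the $(g+1)\times(g+1)$ matrix $(w_j\cdot v_k)$ modulo $4$. Its rows and columns
have sum zero. Modulo $2$ it has rank $g$ and no zero column. We have just seen that no
entries of a column add up to $2$. So each column has one entry $1$, one entry $-1$, and
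zeros elsewhere. The matrix is thus the incidence matrix of a directed graph with $g+1$
vertices and $g+1$ edges. By the rank, this graph is connected. By the row sums, all its
degrees are even, and so they all equal two. By the row sums again, it is a directed cycle.

Renumber the vectors $w_1,\dots,w_{g+1}$ and the ovals $O_1,\dots,O_g$ along this cycle.
Then, with indices modulo $g+1$ and one overall sign,
\[
 w_K\cdot v_k\equiv\pm\bigl([k\in K]-[k-1\in K]\bigr)\pmod4 .
\]
Let $F$ be the set of those $k$ for which this number is odd. Every subset of even
cardinality arises in this way, and the values $\pm1$ alternate along $F$. For
$J\subset\{1,\dots,g\}$ it follows that
\[
 \Theta[w_K,v_J]=\Theta_{F,J},\qquad w_K\cdot v_J\equiv\pm\tfrac12\,d(F,J)\pmod 4 .
\]
So \eqref{forced} is the hypothesis of Proposition \ref{prop:hyp} for $iT_0$, and $\Gamma$
is hyperelliptic.
\end{proof}

\section{The critical case in even genus}

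In this section the real type is $(g,g,1)$, with $g\geq4$ even. Thus $M^2=\mathrm{Id}$, and
the real characteristics are those of the form $(0,\beta)$.

\begin{proposition}\label{prop:no}
There are matrices $\tau_0\in\JJ_M^+$ and $\tau_1\in\JJ_M\setminus\JJ_M^+$ at which all
real theta constants are nonzero and have the same signs.
\end{proposition}

\begin{proof}
Let $f$ be a positive real polynomial of degree $2g+2$ with simple roots. The hyperelliptic
surface $y^2=f(x)$ has topological type $(g,1,1)$. With a real basis, it defines a point of
$F^+\cap F^-$. By Theorem \ref{thm:G}, no real theta constant vanishes at its period matrix
$\tau_0$. The points without vanishing even theta constants are dense in $F^-$, and they
are not hyperelliptic. Take for $\tau_1$ the period matrix of such a point close to the
given one.
\end{proof}

Put $\hat\Theta(z)=\bigl(\Theta[\alpha,0](z;2\tau)\bigr)_\alpha\in\C^{2^g}$. For
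$U\in\C^g$, the condition
\begin{equation}\label{quartics}
 \partial_U^4\hat\Theta(0)\in
 \operatorname{span}\bigl\{\hat\Theta(0),\ \partial_j\partial_k\hat\Theta(0)\mid
 1\le j\le k\le g\bigr\}
\end{equation}
is a system of quartic equations in $U$. Suppose that $\tau\in\JJ_g$ has no vanishing even
theta constant. Then the surface is not hyperelliptic, and the solutions of
\eqref{quartics} in $\PP^{g-1}$ form its canonical model $(\omega_1:\dots:\omega_g)$; see
\cite{BD} and \cite[Lemma 2.1]{ACE}.

\begin{theorem}[See Theorem C]\label{thm:crit}
Put $\beta=e_1+e_{g/2+1}$. Let $\tau\in\JJ_M^\pm$ have no vanishing even theta constant.
Then \eqref{quartics} has a nonzero real solution if and only if
$\pm\Theta[0,\beta](\tau)<0$. Such matrices are dense in $\JJ_M^\pm$, and $\JJ_M^\pm$ is
closed in $\JJ_M$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the involution satisfying \eqref{plus} or \eqref{minus}. Then
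$\overline{\sigma^*\omega_k}=\pm\omega_k$ for all $k$. So in both cases $\sigma$ is induced
by the standard conjugation of $\PP^{g-1}$. Hence \eqref{quartics} has a nonzero real
solution exactly when $\sigma$ has fixed points. Put $q(m)=\tp mMm/2$. Since $q(\beta)=1$,
the assertion for $\JJ_M^+$ follows from Theorem \ref{thm:G}.

Let $\tau=M/2+iT\in\JJ_M^-$. By \eqref{minus}, the cycles $a'=Ma-2b$ and $b'=a-Mb$ form a
real basis. Its period matrix is
\[
 \tau'=(\mathrm{Id}-M\tau)(M-2\tau)^{-1}=M/2+i(4T)^{-1}.
\]
One has $(-1)^{q(m)}=2^{-g/2}\sum_{\gamma\in\{0,1\}^g}(-1)^{q(\gamma)+\gamma\cdot m}$.
Inserting this and applying Poisson summation, we get
\begin{align*}
 \Theta[0,\beta](\tau)&=\sum_{m\in\Z^g}(-1)^{q(m)+m\cdot\beta}e^{-\pi\tp mTm}
 =\det(2T)^{-1/2}\sum_{n\in\Z^g}(-1)^{q(n+\beta)}e^{-\pi\tp n(4T)^{-1}n}\\
 &=(-1)^{q(\beta)}\det(2T)^{-1/2}\,\Theta[0,M\beta](\tau').
\end{align*}
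As $M\beta=\beta$, the numbers $\Theta[0,\beta](\tau)$ and $\Theta[0,\beta](\tau')$ have
opposite signs. Theorem \ref{thm:G}, applied to $\tau'$, gives the assertion for $\JJ_M^-$.
Density and closedness follow as in the proof of Theorem \ref{thm:main}.
\end{proof}

Together with \eqref{union}, this proves Theorem C.

\end{document}
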